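\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\D}{\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\sse}{\subseteq}
\newcommand{\st}{\mathrm{st}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\lr}{\longrightarrow}
\newcommand{\dd}{\partial}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{The Legendrian Whitney trick by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Legendrian Whitney trick of Casals, Pancholi and Presas, with no Whitney bridge and no local coordinates. It shows that, in any contact manifold, a closed Legendrian which can be homotoped off a codimension-two contact submanifold can be moved off it by a contact isotopy. As an application, we recover the existence h-principle for codimension-two isocontact embeddings.
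\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This article gives a short proof of the Legendrian Whitney trick of R.~Casals, D.~Pancholi and F.~Presas \cite{CPP}, and extends it to arbitrary contact manifolds.

Whitney's trick \cite{Wh} cancels intersection points of two submanifolds by pushing one of them across a disk, and it is the geometric step behind the h-cobordism theorem \cite{Mi}. In a contact manifold of dimension $2n+1$, a Legendrian and a codimension-2 contact submanifold generically meet in dimension $n-2$. One may ask whether a contact isotopy can separate them whenever topology allows it. The main result of \cite{CPP} answers this for a sphere and a disk inside a ball:

\begin{theorem}[Legendrian Whitney Trick]\label{thm:trick}
Let $\xi$ be any contact structure on the $(2n+1)$-dimensional disk $B$, $n\geq2$. Consider a proper isocontact embedding $\phi:(\DD^{2n-1},\dd\DD^{2n-1};\xi_\st)\lr(B,\dd B;\xi)$ and a Legendrian embedding $\la:\Sp^n\lr(\Int B,\xi)$. Then there is a family of isocontact embeddings $\phi_t:(\DD^{2n-1},\xi_\st)\lr(B,\xi)$, $t\in[0,1]$, constant near the boundary, with $\phi_0=\phi$ and $\im(\phi_1)\cap\im(\la)=\emptyset$.
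\end{theorem}

In \cite{CPP} the two embeddings are also assumed to be smoothly standard, that is, smoothly an equatorial disk and a round sphere in the interior of $B$. We do not need this. Since $B$ is contractible, Theorem~\ref{thm:trick} is a special case of the following statement, which is the one we prove.

\begin{theorem}\label{thm:general}
Let $(M,\xi)$ be a contact manifold, $N\sse M$ a properly embedded codimension-2 contact submanifold, and $\La\sse M$ a closed Legendrian submanifold. If the inclusion of $\La$ is homotopic to a map into $M\setminus N$, then there is a compactly supported contact isotopy $\Psi_t$ of $M$ such that $\Psi_1(\La)\cap N=\emptyset$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:trick} known to us is the original one. It first builds an embedded Legendrian Whitney bridge between the sphere and the disk. This takes a framed corner model along their intersection, obstruction theory, and two applications of the $C^0$-dense h-principle for Legendrian immersions. It then extends the bridge, introduces coordinates around it, and cuts off a contact flow by explicit functions chosen so that no new intersections appear.

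Of these ingredients we keep only the h-principle for Legendrian immersions, for closed manifolds and without $C^0$-control, and general position. The cut-off problem disappears because we move the contact submanifold instead of the Legendrian. A small isotopy of a contact submanifold can be parametrized so that every point travels tangentially to $\xi$. Each point can then be stopped at a different time, and the result is still an isocontact embedding. Thus any bump function will do as a cut-off.

As in \cite{CPP}, the trick settles the existence problem for isocontact embeddings in codimension 2.

\begin{theorem}[\cite{CPP}]\label{thm:hprinciple}
Let $(N,\xi_N)$ be a closed contact manifold and $(M,\xi_M)$ a contact manifold with $\dim M=\dim N+2\geq5$. Every formal isocontact embedding of $N$ in $M$ is homotopic, through formal isocontact embeddings, to a genuine one.
\end{theorem}

For open $N$, or in higher codimension, this is due to M.~Gromov \cite{Gr}, \cite[Theorem 12.3.1]{EM}. Related existence results appear in \cite{BCHH,PP}. Uniqueness fails \cite{Av2,CaEt,CF}, and \cite{Et} surveys the subject.

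Several ideas in our proof are borrowed. The count $n+n<2n+1$ is the one which keeps the bridge off the sphere in \cite{CPP}. The parametrization tangent to $\xi$ comes from Moser's proof of Gray stability \cite[Section 2.2]{Ge}. The freedom to stop points at different times is a form of the well-known invariance of the transverse contact structure along a characteristic foliation, see \cite[Section 2.1]{BEM}. Proposition~\ref{prop:push} reorders two events occurring on disjoint sets of trajectories, as in the rearrangement of critical points \cite[Section 4]{Mi}. The strategy for Theorem~\ref{thm:hprinciple} is that of \cite{CPP}, with a different way of controlling the formal class.

In dimension 3, Theorem~\ref{thm:general} is just general position, whereas Theorem~\ref{thm:hprinciple} fails by Bennequin's inequality.

{\bf Organization.} Theorems~\ref{thm:trick} and~\ref{thm:general} are proved in Section~\ref{sec:whitney}, and Theorem~\ref{thm:hprinciple} is deduced in Section~\ref{sec:application}. Contact structures are cooriented, and $(M,\xi=\ker\alpha)$ has dimension $2n+1$ and no boundary. A \emph{divisor} is a codimension-2 contact submanifold without boundary which is closed as a subset of $M$. Contact isotopies start at the identity and have compact support.

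\section{Legendrian Whitney trick}\label{sec:whitney}

The h-principle moves $\La$ off $N$ through Legendrian immersions, with finitely many self-crossings. Remove from $\La$ a union $\D$ of small disks around the points involved in these crossings. The remaining part $V$ is moved off $N$ by an ambient contact isotopy, but this isotopy may drag $\D$ into $N$. To repair this, we regard $V$ as fixed and $N$ as moving. We break the motion of $N$ into elementary steps, called slides, and show that $\D$ can be pushed out of the way of each slide without moving $V$.

We use three classical facts.

\smallskip
\noindent{\bf (H) The h-principle for Legendrian immersions} \cite{Gr}, \cite[Section 16.1]{EM}. A formal Legendrian immersion is a bundle monomorphism $T\La\lr\xi$ with Lagrangian images. \emph{For a closed $n$-manifold $\La$ and any contact $(2n+1)$-manifold, the map $\la\mapsto d\la$ induces a bijection from Legendrian regular homotopy classes of Legendrian immersions to homotopy classes of formal Legendrian immersions.}

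\smallskip
\noindent{\bf (E) Isotopy extension} \cite[Section 2.6]{Ge}. \emph{Let $j_s:Z\lr M$ be an isotopy of proper Legendrian embeddings, or of proper isocontact embeddings, which is stationary outside a compact set $C\sse Z$. Then $j_s=\theta_s\circ j_0$ for a contact isotopy $\theta_s$ supported in any given neighborhood of $\bigcup_sj_s(C)$.}

Here $Z$ may have boundary. To recall the proof, write $j_s^*\alpha=e^{k_s}j_0^*\alpha$, with $k_s=0$ in the Legendrian case, and put $v_s=\dd_sj_s$. One takes a contact Hamiltonian with $h_s=\alpha(v_s)$ and $dh_s=\dot k_s\alpha-\iota_{v_s}d\alpha$ along $j_s(Z)$. These data are compatible by Cartan's formula, and they vanish outside $j_s(C)$.

\smallskip
\noindent{\bf (T) General position.} \emph{Let $f:Z\lr M$ and $g:Y\lr M$ be smooth, with $Z$ compact and $g$ proper. There is an arbitrarily $C^\infty$-small contact isotopy $\theta_s$, supported in any given neighborhood of $f(Z)\cap g(Y)$, such that $\theta_1\circ f$ is transverse to $g$. In particular, the images become disjoint if $\dim Z+\dim Y\leq2n$.}

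Boundaries and corners are allowed, with transversality on each stratum. Indeed, finitely many contact vector fields supported in the given neighborhood span $TM$ along the compact set $f(Z)\cap g(Y)$. Compose their flows and apply Sard's theorem to the flow times.

\subsection{Displacing the complement of finitely many disks}

\begin{lemma}\label{lem:puncture}
Assume the hypotheses of Theorem~\ref{thm:general}. After moving $\La$ by a contact isotopy, we can write $\La=V\cup\D$, where $V$ and $\D$ are compact domains meeting exactly along their common boundary $\Gamma$, and find a contact isotopy $\psi_t$ such that
$$\D\cap N=\emptyset,\qquad \psi_t(\Gamma)\cap N=\emptyset\ \text{ for all }t\in[0,1],\qquad\psi_1(V)\cap N=\emptyset.$$
\end{lemma}

\begin{proof}
Let $f_t$ be a homotopy from the inclusion $\la_0$ of $\La$ to a map into $M\setminus N$. By homotopy invariance of the symplectic bundles $f_t^*\xi$, it is covered by formal Legendrian immersions $F_t$ with $F_0=d\la_0$. By (H) in $M\setminus N$, $F_1$ is homotopic to the differential of a Legendrian immersion $\la_1:\La\lr M\setminus N$. By (H) in $M$, there is a path $\la_t$ of Legendrian immersions from $\la_0$ to $\la_1$. The perturbations below are taken so small that $\la_1$ still misses $N$.

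First we perturb the path, keeping $\la_0$, so that
$$P=\{(t,x,y)\in[0,1]\times\La\times\La:\ x\neq y,\ \la_t(x)=\la_t(y)\}$$
is finite. This is the usual transversality argument. As the $\la_t$ are immersions, $P$ is compact and stays uniformly away from $\{x=y\}$ under $C^1$-small perturbations. Let $(t_0,x,y)\in P$, so that $t_0>0$. Choose a disk $U\sse\La\setminus\{y\}$ around $x$ which $\la_{t_0}$ embeds, a contact vector field $v$ with compact support missing $\la_{t_0}(\dd U)$, and a bump function $\chi(t)$ concentrated near $t_0$. Composing $\la_t$, on $U$ only, with the time-$a\chi(t)$ flow of $v$ moves $\la_{t_0}(x)$ in any prescribed direction and fixes $\la_{t_0}(y)$. Finitely many such deformations give a family $\la^a_t$, with $a\in\R^m$ small, for which the map $(a,t,x,y)\mapsto(\la^a_t(x),\la^a_t(y))$, $x\neq y$, is transverse to the diagonal of $M\times M$. For almost every $a$, the set $P$ is then a compact manifold of dimension $(2n+1)-(2n+1)=0$.

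Let $Q\sse\La$ be the finite set of points $x$ occurring in $P$. The arcs $t\mapsto\la_t(x)$, $x\in Q$, have dimension $1$, and $N$ has dimension $2n-1$. By (T), they miss $N$ after composing the whole path with one small contactomorphism. This moves $\La$ by a contact isotopy and does not change $P$. Let $\D$ be a union of disjoint closed disks centered at the points of $Q$, so small that $\la_t(\D)\cap N=\emptyset$ for all $t$, and let $V=\La\setminus\Int\D$. Then $\la_t|_V$ is an isotopy of Legendrian embeddings, and (E) extends it to the required $\psi_t$.
\end{proof}

\subsection{Construction of the slides}

\begin{definition}
Let $N,N'$ be divisors. A \emph{slide} from $N$ to $N'$ is a smooth map $\Phi:N\times[0,1]\lr M$ with $\Phi(x,0)=x$ and $\Phi(N\times\{1\})=N'$, stationary outside a compact subset of $N$, such that:
\begin{itemize}
\item[(a)] $\Phi^*\alpha=e^k\,\alpha|_N$ for a function $k$ on $N\times[0,1]$, where $\alpha|_N$ is pulled back by the projection to $N$,
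\item[(b)] the \emph{tracks} $\Phi(\{x\}\times[0,1])$ of distinct points $x\in N$ are disjoint.
\end{itemize}
\end{definition}

The next lemma is the reason for this definition.

\begin{lemma}\label{lem:stop}
Let $\Phi$ be a slide. For every smooth function $\rho:N\lr[0,1]$, the map $\Phi_\rho(x)=\Phi(x,\rho(x))$ is a proper isocontact embedding of $N$.
\end{lemma}

\begin{proof}
By (a), $\Phi_\rho^*\alpha$ is a positive multiple of $\alpha|_N$. In particular $\Phi_\rho^*(\alpha\wedge d\alpha^{n-1})$ is a volume form, so $\Phi_\rho$ is an immersion. It is injective by (b), and it is the inclusion outside a compact set.
\end{proof}

\begin{lemma}\label{lem:slides}
Let $N_t$, $t\in[0,1]$, be the images of a divisor under a contact isotopy, and suppose that they all miss a compact set $\Gamma$. Then $N_0$ is joined to $N_1$ by a finite chain of slides whose images miss $\Gamma$.
\end{lemma}

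\begin{proof}
A slide run backwards is a slide, so being joined by such a chain is an equivalence relation. As $[0,1]$ is connected, it suffices to find a slide in $M\setminus\Gamma$ from $N:=N_{t_0}$ to $N_t$ for all $t$ close to a given $t_0$.

Identify a tubular neighborhood of $N$ in $M\setminus\Gamma$ with the normal bundle. Then $N_t$ is the graph of a $C^1$-small section $\sigma$, supported in a fixed compact set. Put
$$G:N\times[0,1]\lr M\setminus\Gamma,\qquad G(x,u)=u\sigma(x),\qquad\beta=G^*\alpha.$$
Since $\sigma$ is $C^1$-small, $\beta$ restricts to a contact form on each slice $N\times\{u\}$. Hence the kernel of $d\beta|_{\ker\beta}$ is a line field transverse to the slices. Let $Y$ span it, with $du(Y)=1$. Then $\beta(Y)=0$, and $\mathcal L_Y\beta=\iota_Yd\beta$ vanishes on $\ker\beta$, so it is a multiple of $\beta$.

Where $\sigma(x)=0$ we have $dG(\dd_u)=0$, and therefore $Y=\dd_u$. Thus the flow lines of $Y$ are the curves $u\mapsto(g_u(x),u)$ for a compactly supported isotopy $g_u$ of $N$ which fixes every zero of $\sigma$. Define
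$$\Phi(x,u)=G(g_u(x),u)=u\sigma(g_u(x)).$$
The form $\Phi^*\alpha$ vanishes on $\dd_u$, and its Lie derivative along $\dd_u$ is a multiple of itself. This gives (a). For (b), suppose that $\Phi(x,u)=\Phi(x',u')$. Projecting to $N$ gives $g_u(x)=g_{u'}(x')=:z$. If $\sigma(z)=0$, then $x=z=x'$. If $\sigma(z)\neq0$, then $u=u'$, and again $x=x'$.
\end{proof}

\subsection{The Legendrian Whitney trick}

We now push $\D$ out of the way of one slide.

\begin{proposition}\label{prop:push}
Let $\La=V\cup\D$ be a closed Legendrian, split into two compact domains along their common boundary $\Gamma$. Let $\Phi$ be a slide from $N$ to $N'$ which misses $\Gamma$ and is transverse to $V$. If $\D\cap N=\emptyset$, then a contact isotopy supported in $M\setminus V$ moves $\D$ off $N'$.
\end{proposition}

\begin{proof}
The set $W=\Phi^{-1}(V)$ is a compact manifold, possibly with boundary, of dimension $2n+n-(2n+1)=n-1$. The union $K$ of the tracks which meet $V$ is the image of the compact $n$-manifold $W\times[0,1]$ under the smooth map $((x,u),u')\mapsto\Phi(x,u')$. Since $K$ misses $\Gamma$, we have $K\cap\D\sse M\setminus V$. By (T), a small contact isotopy supported in $M\setminus V$ makes $\D$ disjoint from $K$ and keeps it disjoint from $N$. Now no track meets both $V$ and $\D$. In other words, the compact sets
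$$A_V=\{x\in N:\text{the track of $x$ meets }V\},\qquad A_\D=\{x\in N:\text{the track of $x$ meets }\D\}$$
are disjoint.

Choose $\rho:N\lr[0,1]$ such that $\rho=0$ on $A_\D$ and $1-\rho$ has compact support $C$ disjoint from $A_V$. Then
$$\Phi_\rho(N)\cap\D=\emptyset,$$
because the points of $A_\D$ stay in $N$, and the tracks of all other points miss $\D$.

It remains to finish the slide. By Lemma~\ref{lem:stop}, the maps $\Phi_{\rho+s(1-\rho)}$, $s\in[0,1]$, form an isocontact isotopy from $\Phi_\rho$ to $\Phi_1$. It moves only points of $C$, along their tracks, and these tracks miss $V$. By (E), it extends to a contact isotopy $\theta_s$ supported in $M\setminus V$. Since $N'=\theta_1(\Phi_\rho(N))$, we obtain $\theta_1(\D)\cap N'=\emptyset$.
\end{proof}

The set $K$ takes the place of the Legendrian Whitney bridge of \cite{CPP}. It need not be embedded, or even immersed, since only its dimension is used.

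\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\La=V\cup\D$ and $\psi_t$ from Lemma~\ref{lem:puncture}, and put $N_t=\psi_t^{-1}(N)$. These divisors miss $\Gamma$, and
$$\D\cap N_0=\emptyset,\qquad V\cap N_1=\emptyset.$$
Lemma~\ref{lem:slides} joins $N_0$ to $N_1$ by finitely many slides which miss $\Gamma$. By (T), we may move $\La$ by a small contact isotopy, keeping the divisors and the slides fixed, so that $V$ is transverse to every slide. The disjointness conditions persist, since each concerns a compact set and a closed set.

Apply Proposition~\ref{prop:push} to the slides in turn. The domain $V$ and its boundary $\Gamma$ never move, and each step leaves $\D$ disjoint from the divisor at which the next slide starts. At the end both $V$ and $\D$ miss $N_1=\psi_1^{-1}(N)$. Following with the isotopy $\psi_t$, we arrive at a Legendrian disjoint from $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trick}]
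Let $M=\Int B$, $N=\phi(\Int\DD^{2n-1})$ and $\La=\im(\la)$. As $M$ is contractible, $\la$ is homotopic to a constant map into $M\setminus N$. The isotopy $\Psi_t$ given by Theorem~\ref{thm:general} extends to $B$ as the identity near $\dd B$, and $\phi_t=\Psi_t^{-1}\circ\phi$ is the required family.
\end{proof}

\section{Application to isocontact embeddings}\label{sec:application}

A \emph{formal isocontact embedding} $(f,F_s)$ of $N$ in $M$ is a smooth embedding $f$ together with a homotopy of monomorphisms $F_s:TN\lr TM$ over $f$, such that $F_0=df$ and $F_1$ is isocontact. The last condition means that $F_1^{-1}(\xi_M)=\xi_N$ and that $F_1$ respects the coorientations and the conformal symplectic structures. The formal embedding is \emph{genuine} on a set if $F_s=df$ there for all $s$. Formal Legendrian embeddings are defined in the same way, and a path of formal embeddings is a \emph{formal isotopy}. Formal isocontact embeddings compose by the rule $(E\circ f,G_s\circ F_s)$.

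In this section $n\geq2$, and we use three further known results.

\smallskip
\noindent{\bf (O)} \emph{A codimension-2 formal isocontact embedding of a closed connected manifold in a connected contact manifold, whose image has overtwisted complement, is formally isotopic to a genuine one.} This follows from \cite{BEM}; see \cite[Corollary 3.5]{CP}.

\smallskip
\noindent{\bf (L)} \emph{Every formal Legendrian embedding of $\Sp^n$, $n\geq2$, is formally isotopic to a genuine one.} This is due to Y.~Eliashberg \cite{El}; see \cite[Theorem 2.3]{CE}.

\smallskip
\noindent{\bf (X)} \emph{The contact open book $X=\ob(T^*\Sp^n;\tau^{-1})$, where $\tau$ is the Dehn twist, is diffeomorphic to $\Sp^{2n+1}$ and is overtwisted} \cite[Theorem 1.1]{CMP}. \emph{It is the union of standard neighborhoods $H_L$ and $H_S$ of two Legendrian spheres $L$ and $S$, glued along their boundaries} \cite[Section 1]{Av1}.

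The spheres are the zero sections of two opposite pages. Each neighborhood is a copy of $\DD^*\Sp^n\times[-\varepsilon,\varepsilon]\sse J^1\Sp^n$ with rounded corners. By cutting off the contact vector field $-p\dd_p-z\dd_z$, it can be shrunk into any neighborhood of its core by a contact isotopy supported near it.

\subsection{Intuition for Theorem~\ref{thm:hprinciple}}

Following \cite{CPP}, we solve the problem in the overtwisted manifold $M\#X$, use the Whitney trick to move the solution off $S$, and return to $M$. As Theorem~\ref{thm:general} is global, no reduction to a disk in a ball is needed.

The delicate point is the formal class, since the formal isotopy found in $M\#X$ may cross $S$. In \cite{CPP} this is addressed by deforming the whole isotopy off $S$. Instead, we choose the return map to $M$ so that it is defined, formally, on the complement of a single point. A one-parameter family of codimension-2 submanifolds misses a point by general position. The return map comes from the following lemma, proved at the end of the section.

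\begin{lemma}\label{lem:return}
Let $y\in S$. There is a formal isocontact embedding $(E,G_s)$ of $X\setminus\{y\}$ in $(\Sp^{2n+1},\xi_\st)$ which is genuine near $H_L$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:hprinciple}}

Let $(f^0,F^0_s)$ be the given formal embedding. Treating each component of $N$ in the complement of the others, we may assume that $N$ and $M$ are connected.

Choose a small closed ball $\BB\sse\Int H_L$ which misses some overtwisted disk of $X$. The compact set $C=\Sp^{2n+1}\setminus E(\Int\BB)$ lies in the complement of a point, which is the standard contact $\R^{2n+1}$. After a contact dilation, we may therefore identify a neighborhood of $C$ with a subset of a Darboux chart in $M\setminus f^0(N)$. Gluing by the contactomorphism $E$ near $\dd\BB$ gives a contact manifold
$$M'=(M\setminus\Int C)\cup(X\setminus\Int\BB).$$
The identity on the first piece and $(E,G_s)$ on the second define a formal isocontact embedding
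$$\widehat E:M'\setminus\{y\}\lr M,$$
which is genuine outside $H_S$ and is the identity near $f^0(N)$.

In $M'$ the complement of $f^0(N)$ is overtwisted. By (O), there is a formal isotopy $(f^t,F^t_s)$ in $M'$ ending at a genuine embedding $f^1$. Extend $f^t$ to a smooth ambient isotopy. Since $S$ misses $f^0(N)$, this isotopy carries $S$ into the complement of $f^1(N)$. Theorem~\ref{thm:general} thus gives a contact isotopy moving $S$ off $f^1(N)$. If we first shrink $H_S$ towards $S$, we obtain one which moves $H_S$ off $f^1(N)$. Applying its inverse to $f^1$ and prolonging the formal isotopy, we may assume that $f^1(N)\cap H_S=\emptyset$.

The trace of $f^t$ has dimension $2n$. By (T), it misses $y$ after composing with a contactomorphism supported in $\Int H_S$, which changes neither end of the isotopy. Then $\widehat E\circ(f^t,F^t_s)$ is a formal isotopy in $M$ from $(f^0,F_s^0)$ to a genuine isocontact embedding.\hfill$\Box$

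\begin{proof}[Proof of Lemma~\ref{lem:return}]
Choose a smooth embedding $E$ of $X\setminus\{y\}\cong\R^{2n+1}$ in $\Sp^{2n+1}$ whose differential is isocontact at one point. The domain is contractible, so $dE$ is homotopic to an isocontact isomorphism, and we get a formal isocontact embedding $(E,G_s)$.

Its restriction to $L$ is a formal Legendrian embedding, which by (L) is formally isotopic to a Legendrian embedding $\ell$. By smooth isotopy extension and homotopy lifting, this formal isotopy extends to one of $(E,G_s)$. So we may assume that $E|_L=\ell$ and $G_s|_{TL}=d\ell$ for all $s$.

The Legendrian neighborhood theorem \cite[Section 2.5]{Ge} extends $\ell$ to an isocontact embedding $e$ of a neighborhood of $L$. For $x\in L$, the isocontact isomorphisms $T_xX\lr T_{\ell(x)}\Sp^{2n+1}$ which extend $d_x\ell$ form a contractible space. Hence we may also assume that $G_1=de$ along $L$.

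Along $L$, the family $G_t$ is now a path of isomorphisms from $dE$ to $de$, all extending $d\ell$. By the tubular neighborhood theorem, there is an isotopy $E^t$ of $E$, fixed on $L$, with $dE^t=G_t$ along $L$ and $E^1=e$ near $L$. Cover it along $L$ by $G^t_s=G_{t+(1-t)s}$, and use homotopy extension to obtain a formal isotopy of $(E,G_s)$. At its end, $E=e$ near $L$ and $G_s=de$ along $L$. As $L$ is a neighborhood deformation retract, a further homotopy gives $G_s=de$ near $L$.

Thus $(E,G_s)$ is genuine on an open neighborhood $U$ of $L$. To conclude, precompose it with a contactomorphism of $X$, supported near $H_L$, which maps $H_L$ into $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Av1} R.~Avdek, \emph{Liouville hypersurfaces and connect sum cobordisms}, J. Symplectic Geom. 19 (2021); arXiv:1204.3145.

\bibitem{Av2} R.~Avdek, \emph{Stabilization of divisors in high-dimensional contact manifolds}, arXiv:2311.00435.

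\bibitem{BEM} M.S.~Borman, Y.~Eliashberg, E.~Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. 215 (2015), 281--361.

\bibitem{BCHH} J.~Breen, A.~Christian, K.~Honda, Y.~Huang, \emph{Convex hypersurface theory in contact topology}, arXiv:1907.06025 (first version by K.~Honda and Y.~Huang, 2019).

\bibitem{CP} R.~Cardona, F.~Presas, \emph{An $h$-principle for embeddings transverse to a contact structure}, J. Topol. 17 (2024); arXiv:2211.03713.

\bibitem{CaEt} R.~Casals, J.B.~Etnyre, \emph{Non-simplicity of isocontact embeddings in all higher dimensions}, Geom. Funct. Anal. 30 (2020), 1--33.

\bibitem{CMP} R.~Casals, E.~Murphy, F.~Presas, \emph{Geometric criteria for overtwistedness}, J. Amer. Math. Soc. 32 (2019), 563--604.

\bibitem{CPP} R.~Casals, D.M.~Pancholi, F.~Presas, \emph{The Legendrian Whitney trick}, Geom. Topol. 25 (2021), no.~6. Our comparisons refer to the version arXiv:1908.04828.

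\bibitem{CE} K.~Cieliebak, Y.~Eliashberg, \emph{Flexible Weinstein manifolds}, in Symplectic, Poisson, and Noncommutative Geometry, MSRI Publ. 62, Cambridge Univ. Press, 2014. Numbering as in arXiv:1305.1635.

\bibitem{CF} L.~C\^ot\'e, F.-S.~Fauteux-Chapleau, \emph{Homological invariants of codimension 2 contact submanifolds}, arXiv:2009.06738.

\bibitem{El} Y.~Eliashberg, \emph{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. 1 (1990), 29--46.

\bibitem{EM} Y.~Eliashberg, N.~Mishachev, \emph{Introduction to the $h$-Principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem{Et} J.B.~Etnyre, \emph{Submanifolds in contact geometry}, arXiv:2510.05804.

\bibitem{Ge} H.~Geiges, \emph{An Introduction to Contact Topology}, Cambridge Stud. Adv. Math. 109, Cambridge Univ. Press, 2008.

\bibitem{Gr} M.~Gromov, \emph{Partial Differential Relations}, Ergeb. Math. Grenzgeb. (3) 9, Springer, 1986.

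\bibitem{Mi} J.~Milnor, \emph{Lectures on the h-Cobordism Theorem}, Princeton Univ. Press, 1965.

\bibitem{PP} D.M.~Pancholi, S.~Pandit, \emph{Iso-contact embeddings of manifolds in co-dimension 2}, arXiv:1808.04059.

\bibitem{Wh} H.~Whitney, \emph{The self-intersections of a smooth $n$-manifold in $2n$-space}, Ann. of Math. (2) 45 (1944), 220--246.

\end{thebibliography}
\end{document}
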